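\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title[Uniqueness of generalized Markov numbers]{Uniqueness of generalized Markov numbers with a large prime power divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-generalized Markov numbers are the entries of the positive integer solutions of $x^2+y^2+z^2+k(xy+yz+zx)=(3k+3)xyz$. Extending a conjecture of Frobenius, Gyoda and Maruyama conjectured that each solution is determined up to order by its largest entry $c$. They proved this for prime powers $c$ under a hypothesis on the square factors of $k\pm2$. We settle the prime power case for every $k$. We also show that $c$ determines its solution whenever $c$ or $(3k+3)c-k+2$ is a prime power times a cofactor bounded by a small power of $c$. For ordinary Markov numbers we improve the criteria of Button and of Chen and Chen. In particular, a Markov number $c$ is unique if it has a prime power divisor of size at least $c^{5/7}$; the previous exponent was $3/4$. The main new tool for $k>0$ is a congruence modulo the square of a prime power, which forces the smallest entries of two competing solutions to be small.
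\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Markov triple} is a solution in positive integers of
\[
x^2+y^2+z^2=3xyz,
\]
and its entries are called \emph{Markov numbers}. The equation comes from Markov's work on the minima of indefinite binary quadratic forms. In 1913, Frobenius \cite{Frobenius} asked whether every Markov number $c$ is \emph{unique}, that is, whether it is the largest entry of only one triple up to order. This remains unknown; see \cite{Aigner} for the history.

The classical partial results require $c$, $3c-2$ or $3c+2$ to be close to a prime power. Markov numbers of the form $p^e$ or $2p^e$, with $p$ prime, are unique by work of Baragar \cite{Baragar}, Button \cite{Button1,Button2} and Schmutz \cite{Schmutz}, and simpler proofs were found by Lang and Tan \cite{LangTan} and by Zhang \cite{Zhang1}. Button \cite{Button2} went on to treat $c=Np^e$ when $c$ is larger than about $N^4$. Since Baragar had checked the conjecture below $10^{140}$, this covers every cofactor $N\le10^{35}$. Zhang \cite{Zhang2} proved uniqueness when $3c-2$ or $3c+2$ is a prime power, and Chen and Chen \cite{ChenChen} extended this to $3c\pm2=Np^e$ with $N\le10^{10}$.

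Gyoda and Matsushita \cite{GyodaMatsushita} found a family of equations, related to generalized cluster algebras, whose solutions form the same kind of tree as the Markov triples. Its symmetric members are
\begin{equation}\label{eq:GM}
x^2+y^2+z^2+k(xy+yz+zx)=(3k+3)xyz,\qquad k\in\ZZ_{\ge0}.
\end{equation}
We call the positive integer solutions \emph{$k$-generalized Markov triples}, or \emph{$k$-GM triples}, and their entries \emph{$k$-GM numbers}. Gyoda and Maruyama conjectured that every $k$-GM number is unique \cite[Conjecture 1.8]{GyodaMaruyama}. They proved this for the numbers $p$ and $2p$. For $p^e$ and $2p^e$ with $e\ge2$ and $k\ge1$, they proved it in three cases \cite[Theorems 1.6 and 1.7]{GyodaMaruyama}: when $k=2$; when $k$ is odd and $p^2\nmid k\pm2$; and when $k\ge4$ is even and $p^2\nmid\frac k2\pm1$. Thus the prime power case was left open for infinitely many parameters, beginning with $k=6,7,10,11$.

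Their criterion requires the congruence $x^2+kx+1\equiv0\pmod c$ to have at most two solutions. This accounts for the hypotheses on $k$, and it also gives no analogue of Button's theorem. In this paper, we give criteria which allow the congruence to have many solutions. Our results are as follows, where $c$ is a $k$-GM number and $p$ is a prime.

\begin{itemize}
\item For every $k$, the numbers $c=p^e$ and $c=2p^e$ are unique (Theorem \ref{thm:primepower}).
\item For every $k$, if $c=Np^e$ and $c\ge(k+2)^{60}N^{20}$, then $c$ is unique (Theorem \ref{thm:divisor}).
\item For every $k$, if $(3k+3)c-k+2=Np^e$ and $c\ge(k+2)^{60}N^{11}$, then $c$ is unique (Theorem \ref{thm:trace}).
\item An ordinary Markov number $c$ is unique if $c=Np^e$ with $c\ge N^{7/2}$, or if $3c\pm2=Np^e$ with $c\ge10^8N^{11}$ (Theorems \ref{thm:classical} and \ref{thm:trace}).
\end{itemize}

With Baragar's computation as the only numerical input, the last item raises Button's bound from $10^{35}$ to $10^{40}$ and that of Chen and Chen from $10^{10}$ to $10^{12}$. We do not prove the full conjecture for any value of $k$.

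We briefly explain why the second item needs a new argument. For fixed $z=c$, Equation \eqref{eq:GM} is a norm equation in a real quadratic field. When $k=0$ the norm is $-c^2$, so the factorization of $c$ controls the solutions, and this is what Button uses. For general $k$, put $t=(3k+3)c-k$. Completing the square gives
\[
\big((t-2)(x+y)-2kc\big)^2-(t^2-4)(x-y)^2=4(k+1)c^2(3c+k-2),
\]
and we know nothing about the factorization of $3c+k-2$. We therefore proceed differently. From two triples $(a,b,c)$ and $(a',b',c)$, we build a positive rational number whose denominator is of size $N^2$ and which is close to $kb/c$. Since $b/c$ is very close to a quadratic irrational depending only on $a$, this bounds first $a$ and then $a'$ in terms of $N$. A resultant then bounds $c$.

The paper is organized as follows. Section \ref{sec:triples} recalls the tree of $k$-GM triples and proves the estimates used throughout. Section \ref{sec:primepower} treats prime powers. Sections \ref{sec:divisor} and \ref{sec:trace} treat large prime power divisors of $c$ and of $(3k+3)c-k+2$, respectively. In Section \ref{sec:numerical}, we combine our results with known computations and pose a question.

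\section{Generalized Markov Triples}\label{sec:triples}

In this section, we fix notation and collect some elementary facts. Throughout the paper, $k$ and $e$ are nonnegative integers, $N$ is a positive integer, $p$ is a prime with valuation $v_p$, and
\[
K:=3k+3.
\]

\subsection{The Generalized Markov Tree}

Let $\TT$ be the binary tree defined as follows.
\begin{itemize}
\item[(1)] Its root is $(1,k+2,1)$.
\item[(2)] The left and right children of $(l,m,r)$ are, respectively,
\[
\left(l,\frac{l^2+klm+m^2}{r},m\right)\quad\text{and}\quad\left(m,\frac{m^2+kmr+r^2}{l},r\right).
\]
\end{itemize}

\begin{theorem}[{\cite[Theorem 1 and Corollary 8]{GyodaMatsushita}; see also \cite[Section 2]{GyodaMaruyama}}]\label{thm:tree}
Each vertex of $\TT$ is a $k$-GM triple whose entries are pairwise coprime and whose middle entry is strictly largest. Every $k$-GM triple other than $(1,1,1)$ occurs in $\TT$ up to order.
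\end{theorem}

Let $\TT_L$ be the subtree rooted at the left child of the root. Reversing triples exchanges $\TT_L$ with the subtree rooted at the right child. Hence every triple other than $(1,1,1)$ and $(1,k+2,1)$ occurs in $\TT_L$ up to order. The middle entries increase along $\TT$, so the numbers $1$ and $k+2$ are unique.

\begin{remark}\label{rem:squares}
Squaring all entries takes the tree for $k=0$ to the tree for $k=2$. Thus the $2$-GM triples are exactly the entrywise squares of Markov triples \cite[Theorem 11]{GyodaMatsushita}.
\end{remark}

\begin{definition}
A $k$-GM triple $(a,b,c)$ is \emph{sorted} if $a\le b\le c$. A \emph{collision at $c$} is a pair of distinct sorted $k$-GM triples $(a,b,c)$ and $(a',b',c)$, labeled so that $a\le a'$.
\end{definition}

A $k$-GM number $c$ is unique if and only if there is no collision at $c$.

\begin{lemma}\label{lem:size}
The following statements hold.
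\begin{itemize}
\item[(1)] A sorted triple $(a,b,c)\ne(1,1,1)$ satisfies $c\ge(k+2)ab$.
\item[(2)] A collision satisfies $a<a'\le b'<b$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), put $c_0=(a^2+kab+b^2)/c$. At the root of $\TT$ we have $c_0=b=1$. At any other vertex, $c_0$ is an entry of the parent, whose largest entry is $b$. Hence $c_0\le b$, and \eqref{eq:GM} gives
\[
c=Kab-k(a+b)-c_0\ge Kab-(2k+1)b\ge(k+2)ab.
\]
For (2), let $F(x,y)=x^2+y^2+c^2+k(xy+yc+cx)-Kxyc$. On the square $[1,c]^2$ we have $\partial F/\partial x=2x+ky+kc-Kyc\le(2k+2-K)c<0$. By symmetry, $F$ is strictly decreasing in both variables there. Since $(a,b)$ and $(a',b')$ are distinct zeros of $F$ with $a\le a'$, the claim follows.
\end{proof}

\subsection{Quadratic Irrationals}

For a positive integer $a$, we set
\[
t_a:=Ka-k,\qquad\theta_a:=\frac{t_a-\sqrt{t_a^2-4}}{2}.
\]
When $a$ is a $k$-GM number, $t_a$ is the trace of the corresponding generalized Cohn matrix of \cite{GyodaMaruyama}, and $\theta_a$ is its smaller eigenvalue. Since $t_a\ge3$, the number $\theta_a$ is irrational, and
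\[
\theta_a+\theta_a^{-1}=t_a,\qquad\frac1{t_a}<\theta_a<\frac12.
\]

\begin{lemma}\label{lem:approx}
A sorted triple $(a,b,c)\ne(1,1,1)$ satisfies $0<\frac bc-\theta_a<\frac1c$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:GM} reads $b^2-t_abc+c^2=-a^2-ka(b+c)$. Dividing by $-c^2$, we obtain
\[
0<\left(\frac bc-\theta_a\right)\left(\theta_a^{-1}-\frac bc\right)=\frac{a^2+ka(b+c)}{c^2}\le\frac{(2k+1)a}{c}.
\]
By Lemma \ref{lem:size} we have $b/c\le\frac12$, so the second factor exceeds $t_a-1\ge(2k+2)a$.
\end{proof}

The next lemma is a case of Liouville's inequality.

\begin{lemma}\label{lem:liouville}
For integers $m\ne0$ and $n$, we have $|m\theta_a-n|\ge\dfrac{1}{(t_a+1)|m|}$.
\end{lemma}

\begin{proof}
We may assume $|m\theta_a-n|<1$. Then $|m\theta_a^{-1}-n|<1+|m|t_a\le(t_a+1)|m|$. The claim follows because $(m\theta_a-n)(m\theta_a^{-1}-n)=m^2-t_amn+n^2$ is a nonzero integer.
\end{proof}

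\subsection{Prime Powers Dividing a Product}

For a nonzero integer $\Delta$, let $R_p(\Delta)$ be the largest power of $p$ whose square divides $\Delta$.

\begin{lemma}\label{lem:split}
Let $A,B,L$ and $\Delta\ne0$ be integers such that $p^e\mid AB$ and $L^2(A+B)^2\equiv\Delta\pmod{p^e}$. Then $p^e$ divides $R_p(\Delta)A$ or $R_p(\Delta)B$.
\end{lemma}

\begin{proof}
We may assume $v_p(A)\ge v_p(B)$. Put $h=\min\{v_p(B),\lfloor e/2\rfloor\}$. Then $p^{2h}$ divides $(A+B)^2$ and $p^e$, so $p^h\mid R_p(\Delta)$. If $h=v_p(B)$, then $v_p(A)\ge e-h$ because $p^e\mid AB$. Otherwise $v_p(A)\ge\lfloor e/2\rfloor+1\ge e-h$.
\end{proof}

\begin{corollary}\label{cor:roots}
Let $k\ne2$ and $R=R_p(k^2-4)$. If $u$ and $u'$ are roots of $x^2+kx+1$ modulo $p^e$, then $p^e$ divides $R(u-u')$ or $R(u+u'+k)$.
\end{corollary}

\begin{proof}
Modulo $p^e$ we have $(u-u')(u+u'+k)\equiv0$ and $(2u+k)^2\equiv k^2-4$. Apply Lemma \ref{lem:split} with $L=1$.
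\end{proof}

\section{Characteristic Numbers and Prime Powers}\label{sec:primepower}

In this section, we remove the hypotheses on $k$ from the theorem of Gyoda and Maruyama.

\begin{theorem}\label{thm:primepower}
For every $k\ge0$, each $k$-GM number of the form $p^e$ or $2p^e$ is unique.
\end{theorem}

A square factor of $k^2-4$ creates additional roots of $x^2+kx+1$ modulo $p^e$. We will see that these roots are too far apart for two of them to come from $\TT_L$. The following lemma locates the roots that do occur. It reformulates the monotonicity of the indices of generalized Cohn matrices \cite[Section 3]{GyodaMaruyama}, and the identities \eqref{eq:gaps} appear there as relations between matrix entries. We give a direct proof.

\begin{lemma}\label{lem:characteristic}
One can attach an integer $u$ to each vertex $(l,m,r)$ of $\TT$ so that
\begin{itemize}
\item[(1)] $u^2+ku+1\equiv0\pmod m$;
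\item[(2)] the intervals $\left[\frac um,\frac{u+k}m\right]$ attached to distinct vertices are disjoint; and
\item[(3)] for vertices of $\TT_L$, these intervals lie in $\left(0,\frac1{k+2}\right)$.
\end{itemize}
\end{lemma}

We call $u$ the \emph{characteristic number} of the vertex.

\begin{proof}
We inductively attach to $(l,m,r)$ a triple of integers $(x,u,y)$ satisfying
\begin{equation}\label{eq:gaps}
\frac um-\frac xl=\frac r{lm},\qquad\frac yr-\frac{u+k}m=\frac l{mr}.
\end{equation}
For the root we take $(0,1,1)$. To the left child $(l,m',m)$ we attach $(x,u',u)$, where $u'$ is defined by $\frac{u'}{m'}-\frac xl=\frac m{lm'}$. The second identity holds for the child because
\[
\frac um-\frac{u'+k}{m'}=\frac r{lm}-\frac m{lm'}-\frac k{m'}=\frac{rm'-m^2-klm}{lmm'}=\frac l{m'm}.
\]
To the right child $(m,m',r)$ we attach $(u+k,u',y)$, where now $\frac{u'}{m'}-\frac{u+k}m=\frac r{mm'}$. In this case,
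\[
\frac yr-\frac{u'+k}{m'}=\frac l{mr}-\frac r{mm'}-\frac k{m'}=\frac{lm'-r^2-kmr}{mm'r}=\frac m{m'r}.
\]
In both cases, the two identities show that $u'$ becomes an integer when multiplied by either outer entry of the child. These entries are coprime, so $u'\in\ZZ$.

By \eqref{eq:gaps} we have $lu\equiv r\pmod m$. Hence $l^2(u^2+ku+1)\equiv r^2+klr+l^2\equiv0\pmod m$, which gives (1). Next, assign to each vertex the open interval $(\frac xl,\frac yr)$. By \eqref{eq:gaps}, it is the disjoint union of $[\frac um,\frac{u+k}m]$ and the open intervals of the two children. This gives (2). It also gives (3), since the open interval of the root of $\TT_L$ is $(0,\frac1{k+2})$.
\end{proof}

\begin{example}\label{ex:k1}
Let $k=1$. The root of $\TT_L$ is $(1,13,3)$, and its children are $(1,61,13)$ and $(13,217,3)$. Their characteristic numbers are $3$, $13$ and $67$. The intervals $[\frac{13}{61},\frac{14}{61}]$, $[\frac3{13},\frac4{13}]$ and $[\frac{67}{217},\frac{68}{217}]$ lie in $(0,\frac13)$ in this order.
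\end{example}

\begin{proposition}\label{prop:smallN}
Let $k\ne2$ and $R=R_p(k^2-4)$, and suppose that $2NR\le k+2$. Then each $k$-GM number $c=Np^e$ is unique. If $p$ is odd, the same is true of $c=2Np^e$.
\end{proposition}

\begin{proof}
A collision at $c$ gives two vertices of $\TT_L$ with middle entry $c$. By Lemma \ref{lem:characteristic}, their characteristic numbers $u$ and $u'$ are distinct, and both $|u-u'|$ and $u+u'+k$ lie in the interval $(0,\frac{2c}{k+2})$. By Corollary \ref{cor:roots}, one of these two numbers, say $A$, satisfies $p^e\mid RA$.

If $c=Np^e$, it follows that $c\mid NRA$. If $c=2Np^e$ with $p$ odd, then Lemma \ref{lem:characteristic} (1) forces $u$ and $u'$ to be odd and $k$ to be even. Thus $A$ is even, and again $c\mid NRA$. This is impossible, because $0<NRA<\frac{2NR}{k+2}c\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primepower}]
The case $k=0$ is classical (it also follows from Theorem \ref{thm:classical} below), and it implies the case $k=2$ by Remark \ref{rem:squares}. For the other values of $k$, Proposition \ref{prop:smallN} reduces the theorem to the inequality $2R\le k+2$, where $R=R_p(k^2-4)$. This is clear if $R=1$, which includes the case $k=1$. So let $k\ge3$ and $R>1$.

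If $p$ is odd, then $R^2$ divides $k-2$ or $k+2$, and so $2R\le R^2\le k+2$. Now let $p=2$. If $R=2$, the inequality holds since $k\ge3$. If $R=4$, then $16\mid k^2-4$ forces $k\ge6$. Finally, suppose $R\ge8$. One of $k\pm2$ is not divisible by $8$, so $R^2\le4(k+2)$, and hence $2R\le R^2/4\le k+2$.
\end{proof}

\section{Large Prime Power Divisors}\label{sec:divisor}

We now allow the cofactor $N$ to grow with $c$. The two results of this section are the following.

\begin{theorem}\label{thm:divisor}
Let $k\ge0$, and let $c=Np^e$ be a $k$-GM number. If $c\ge(k+2)^{60}N^{20}$, then $c$ is unique.
\end{theorem}

\begin{theorem}\label{thm:classical}
Let $k\in\{0,2\}$, and let $c=Np^e$ be a $k$-GM number. If $c\ge N^{7/2}$, or equivalently $p^e\ge c^{5/7}$, then $c$ is unique.
\end{theorem}

Both proofs start from the same identity. Let $(a,b,c)$ and $(a',b',c)$ be $k$-GM triples, not necessarily sorted. We write
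\[
s=a+b,\quad d=b-a,\quad s'=a'+b',\quad d'=b'-a',
\]
and
\[
D=a'b-ab',\qquad D^*=bb'-aa'.
\]
Expanding, we find $DD^*=a'b'(a^2+kab+b^2)-ab(a'^2+ka'b'+b'^2)$. Since $a^2+kab+b^2=c(Kab-ks-c)$, and similarly for the second triple, we obtain
\begin{equation}\label{eq:DD}
DD^*=kc(abs'-a'b's)+c^2(ab-a'b').
\end{equation}
For $k=0$ this identity is well known. In that case its right-hand side is divisible by $c^2$. Our first task is to find a substitute for this divisibility when $k>0$.

\subsection{A Congruence Modulo a Square}

Choose integers $w$ and $w'$ with
\begin{equation}\label{eq:w}
aw\equiv b,\qquad a'w'\equiv b'\pmod c.
\end{equation}
Both are roots of $x^2+kx+1$ modulo $c$. We define
\[
H=(k+2)D+kc(d-d'),\qquad H^*=(k+2)D^*+kc(d+d').
\]

\begin{lemma}\label{lem:square}
Let $k\ne2$ and $c=Np^e$, and put $M=|k^2-4|N$. Then at least one of the following holds:
\begin{itemize}
\item[(1)] $c\mid M(w-w')$ and $c^2\mid M^2H$;
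\item[(2)] $c\mid M(w+w'+k)$ and $c^2\mid M^2H^*$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p^e\mid k^2-4$, then $c\mid M$ and there is nothing to prove. So assume $p^e\nmid k^2-4$. Put $R=R_p(k^2-4)$ and $q=p^e/R$, which is an integer. By Corollary \ref{cor:roots}, $q$ divides $w-w'$ or $w+w'+k$. Exchanging $a'$ and $b'$ replaces $H$ with $H^*$ and $w'$ with $-w'-k$. It therefore suffices to prove (1) when $q\mid w-w'$. The first assertion of (1) is then clear.

We work in the localization $\ZZ_{(p)}$, where $a,b,a',b'$ are units because they are coprime to $c$. Since $D\equiv aa'(w-w')\pmod c$, both $D$ and $c$ are divisible by $q$. Setting $\mu=a'/a$, we thus have $b'\equiv\mu b\pmod q$. It follows that, modulo $q$,
\[
D^*\equiv\mu sd,\qquad abs'-a'b's\equiv\mu(1-\mu)abs,\qquad d-d'\equiv(1-\mu)d.
\]
Also $d^2\equiv-(k+2)ab\pmod c$. Now multiply \eqref{eq:DD} by $d$ and reduce modulo $q^2$. The coefficients of $D$ and of $c$ matter only modulo $q$, so we get
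\[
-\mu abs\,(k+2)D\equiv\mu abs\,kc(d-d')\pmod{q^2}.
\]
In other words, $q^2\mid sH$.

Finally, $s^2\equiv-(k-2)ab\pmod{p^e}$ and $p^e\nmid k-2$. Hence $2v_p(s)=v_p(k-2)$, and so $v_p(s)\le v_p(R)$. We conclude that $p^{2e}\mid R^3H$. As $R^3\mid(k^2-4)^2$, this gives $c^2\mid M^2H$.
\end{proof}

\begin{example}
Take $k=1$ and $c=13$, with $(a,b)=(1,3)$ and $(a',b')=(3,217)$ as in Example \ref{ex:k1}. We may take $w=w'=3$. Here $D=-16\cdot13$ is divisible by $13$ only once, whereas $H=3D+13(2-214)=-20\cdot13^2$.
\end{example}

For a collision, the congruence bounds the two smallest entries.

\begin{proposition}\label{prop:smallest}
Let $k\ge1$. Suppose that a collision at $c$ satisfies $c^2\mid M^2H$ or $c^2\mid M^2H^*$ for a positive integer $M$. Then
\[
a<2M^2\qquad\text{and}\qquad a'<K^2M^4a.
\]
\end{proposition}

\begin{proof}
Let $G\in\{H,H^*\}$ satisfy $c^2\mid M^2G$. By Lemma \ref{lem:size} (2), both $D$ and $D^*$ lie in $(0,bb')$, and $d>d'\ge0$. In particular, $j=M^2G/c^2$ is a positive integer. Moreover,
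\[
H-kbc=(k+2)D-kc(b'-a'+a),\qquad H^*-kbc=(k+2)D^*+kc(b'-a'-a).
\]
We have $(k+2)bb'\le b'c$ and $|b'-a'\pm a|\le b'$, so $|G-kbc|\le(k+1)b'c$. By Lemma \ref{lem:size} (1),
\begin{equation}\label{eq:j}
\left|\frac j{M^2}-\frac{kb}c\right|\le\frac{(k+1)b'}c<\frac1{a'}.
\end{equation}
Since $kb/c<1/a$, we obtain $1/M^2<2/a$. This is the first inequality.

Next, Lemma \ref{lem:approx} and \eqref{eq:j} give $|kM^2\theta_a-j|<M^2(\frac1{a'}+\frac kc)<2M^2/a'$. Comparing this with Lemma \ref{lem:liouville} for $m=kM^2$, we find $a'<2k(t_a+1)M^4$. The second inequality follows from $2k<K$ and $t_a+1\le Ka$.
\end{proof}

\subsection{A Resultant Bound}

We next bound $c$ in terms of $a$ and $a'$.

\begin{proposition}\label{prop:resultant}
Suppose that a collision at $c$ satisfies $c\mid M(w-w')$ or $c\mid M(w+w'+k)$ for a positive integer $M$. Then $c<3K^4M^4a^2a'^2$.
\end{proposition}

\begin{proof}
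By \eqref{eq:w}, the number $h=(aw-b)/c$ is an integer. Modulo $a$ we have $ch\equiv-b$ and $t_a\equiv-k$, so
\[
c^2(h^2+t_ah+1)\equiv b^2+kbc+c^2\equiv0\pmod a.
\]
As $a$ and $c$ are coprime, the polynomial
\[
f_1(X)=aX^2-(2h+t_a)X+\frac{h^2+t_ah+1}a
\]
has integer coefficients. Its roots are the irrational numbers $x_1=(h+\theta_a)/a$ and $x_1+\rho_a$, where
\[
\rho_a=\frac{\sqrt{t_a^2-4}}a=\sqrt{\Big(K-\frac ka\Big)^2-\frac4{a^2}}.
\]
Note that $0<\rho_a<K$ and that $\rho_a$ is strictly increasing in $a$. Since $w/c=(h+b/c)/a$, Lemma \ref{lem:approx} gives $|x_1-w/c|<1/c$. In the same way, the second triple gives a polynomial $f_2\in\ZZ[X]$ with leading coefficient $a'$ and roots $x_2$ and $x_2+\rho_{a'}$, where $|x_2-w'/c|<1/c$.

In the first case of the hypothesis, put $\eps=-1$ and $r=(w-w')/c$. In the second, put $\eps=1$ and $r=(w+w'+k)/c$. Then $Mr\in\ZZ$, and $\delta=x_1+\eps x_2-r$ satisfies $|\delta|<(k+2)/c\le1$. The polynomial $g(X)=M^2f_2(\eps(r-X))$ has integer coefficients, and
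\[
\operatorname{Res}(f_1,g)=M^4a^2a'^2\,\delta\,(\delta+\rho_a)(\delta+\eps\rho_{a'})(\delta+\rho_a+\eps\rho_{a'}).
\]
If this integer were zero, then $f_1$ and $g$ would have the same two roots, because $f_1$ is irreducible. This would give $\rho_a=\rho_{a'}$, contrary to $a<a'$. Therefore
\[
1\le M^4a^2a'^2\,\frac{k+2}c\,(K+1)^2(2K+1).
\]
To finish, note that $(k+2)(K+1)^2(2K+1)\le\frac23\cdot\frac{16}9\cdot\frac73K^4<3K^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
For $k\in\{0,2\}$, the statement is weaker than Theorem \ref{thm:classical}, which we prove independently below. Let $k\notin\{0,2\}$, suppose that there is a collision at $c$, and put $M=|k^2-4|N$. By Lemma \ref{lem:square}, we can apply both Proposition \ref{prop:smallest} and Proposition \ref{prop:resultant}. This gives
\[
c<3K^4M^4a^2a'^2<3K^8M^{12}a^4<48K^8M^{20}.
\]
We have $K\le3(k+2)$, $M\le(k+2)^2N$ and $48\cdot3^8<3^{12}\le(k+2)^{12}$. Hence $c<(k+2)^{60}N^{20}$, contrary to the hypothesis.
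\end{proof}

\subsection{Ordinary Markov Numbers}

For $k=0$ we follow Button \cite{Button2} in producing an element of small norm in a real quadratic order. The improved exponent comes from the observation that the coordinates of this element satisfy a congruence modulo $N$.

\begin{proof}[Proof of Theorem \ref{thm:classical}]
First let $k=0$. Since $-1$ is a square modulo $c$, we have $4\nmid c$. If $p^e\le2$, then $N^{7/2}\le2N$, so $N=1$ and $c\le2$, and $c$ is unique. We may therefore assume that $p$ is odd and $e\ge1$.

Suppose that there is a collision at $c$. By \eqref{eq:DD}, we have $p^{2e}\mid DD^*$. The prime $p$ does not divide both factors, since
\[
aD^*+bD=a'(b^2-a^2)\equiv-2a^2a'\not\equiv0\pmod p.
\]
After exchanging $a'$ and $b'$ if necessary, we have $p^{2e}\mid D$. From now on we use only that $(a,b)\ne(a',b')$ and that all four entries lie in $[1,c/2]$.

Let $\lambda=\theta_c^{-1}$, so that $\lambda+\lambda^{-1}=3c$ and $\lambda>c$, and denote conjugation in $\mathbb Q(\lambda)$ by a bar. The elements $\alpha=b\lambda-a$ and $\alpha'=b'\lambda-a'$ have norm $-c^2$ and lie in the interval $(\lambda/2,c\lambda/2)$. We compute
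\[
c^2\frac\alpha{\alpha'}=-\alpha\overline{\alpha'}=P+D\lambda,\qquad P=3ab'c-aa'-bb'.
\]
Taking norms gives $P^2+3cPD+D^2=c^4$. Dividing by $p^{4e}$, we see that $P/p^{2e}$ is a rational root of a monic polynomial over $\ZZ$, and hence an integer. Thus $N^2\alpha/\alpha'$ is a totally positive element of $\ZZ[\lambda]$ of norm $N^4$.

Choose $n\in\ZZ$ such that $\beta=\lambda^nN^2\alpha/\alpha'$ satisfies $1\le\beta/\overline\beta<\lambda^2$. Then $\beta=x+y\lambda$ with integers
\[
x=\frac{\lambda\overline\beta-\lambda^{-1}\beta}{\lambda-\lambda^{-1}}>0,\qquad y=\frac{\beta-\overline\beta}{\lambda-\lambda^{-1}}\ge0,
\]
and
\begin{equation}\label{eq:norm}
x^2+3cxy+y^2=N^4.
\end{equation}
If $y=0$, then $x=N^2$ and $\alpha'=\lambda^n\alpha$. Since $c^{-1}<\alpha'/\alpha<c$, this forces $n=0$ and $(a,b)=(a',b')$, which is excluded. So $x,y\ge1$. Now $N$ divides $c$, so \eqref{eq:norm} shows that $N\mid x^2+y^2$. Hence $N\le x^2+y^2\le2x^2y^2$, and
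\[
N^4>3cxy\ge3c\sqrt{N/2}>c\sqrt N.
\]
This contradicts $c\ge N^{7/2}$.

Now let $k=2$. Decreasing $N$ if necessary, we may assume $p\nmid N$. By Remark \ref{rem:squares}, $\sqrt c$ is a Markov number. Hence $N$ is a square and $e$ is even, and the case $k=0$ applies to $\sqrt c=\sqrt N\,p^{e/2}$.
\end{proof}

\begin{remark}
The last step cannot be improved using only \eqref{eq:norm} and $N\mid c$. If $x$ is a positive multiple of $3$, then $y=1$, $N=x^2+1$ and $c=Nx(N^2+N+1)/3$ satisfy both conditions, and $c\sim N^{7/2}/3$ as $x\to\infty$. These values of $c$ are multiples of $3$, so they are not Markov numbers.
\end{remark}

\section{Large Prime Power Divisors of Shifted Traces}\label{sec:trace}

In this section, we place the hypothesis on $t_c+2=(3k+3)c-k+2$ instead of on $c$. For ordinary Markov numbers, we can also use $t_c-2$.

\begin{theorem}\label{thm:trace}
Let $c$ be a $k$-GM number. Then $c$ is unique in each of the following cases:
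\begin{itemize}
\item[(1)] $t_c+2=Np^e$ and $c\ge(k+2)^{60}N^{11}$;
\item[(2)] $k=0$, one of $3c\pm2$ equals $Np^e$, and $c\ge10^8N^{11}$.
\end{itemize}
\end{theorem}

For $k=0$, the congruence at the start of the next lemma is the one used by Zhang \cite{Zhang2}, and the extension to large cofactors is due to Chen and Chen \cite{ChenChen}. We first turn the congruence into a rational approximation of $\theta_a\pm\theta_{a'}$.

\begin{lemma}\label{lem:relation}
Let $k\ne2$, and suppose that there is a collision at $c$. Let $T=t_c+2$, or else let $k=0$ and $T=3c-2$. Suppose that $T=Np^e$, and put $M=NR_p\big((k-2)^3(k+2)\big)$. Then there are a sign $\eps\in\{\pm1\}$ and an integer $j\ne0$ such that
\begin{equation}\label{eq:relation}
\frac{|j|}M\le\frac3a\qquad\text{and}\qquad\left|\theta_a+\eps\theta_{a'}-\frac jM\right|\le\frac{2(k+2)a'}c.
\end{equation}
\end{lemma}

\begin{proof}
If $T=t_c+2$, put $(\sigma,\sigma',\kappa)=(b+a,\,b'+a',\,k-2)$. If $T=3c-2$, put $(\sigma,\sigma',\kappa)=(b-a,\,b'-a',\,2)$. In both cases $T=Kc-\kappa$, and \eqref{eq:GM} becomes
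\begin{equation}\label{eq:sigma}
\sigma^2+kc\sigma+c^2=Tab,
\end{equation}
and likewise for the second triple. Thus $\sigma$ determines $ab$, and therefore the sorted triple, so $\sigma\ne\sigma'$. Equation \eqref{eq:sigma} also gives, modulo $T$,
\[
(\sigma-\sigma')(\sigma+\sigma'+kc)\equiv0,\qquad K^2(2\sigma+kc)^2\equiv(k^2-4)\kappa^2=(k-2)^3(k+2).
\]
By Lemma \ref{lem:split}, there is an integer $n$ with
\[
M(\sigma-\sigma')=nT\qquad\text{or}\qquad M(\sigma+\sigma'+kc)=nT.
\]
Here $|n|\le M$, since $0\le\sigma,\sigma'\le c$ and $T\ge(k+2)c$. In the first case put $\eps=-1$ and $j=nK$, and in the second put $\eps=1$ and $j=nK-kM$. Then
\begin{equation}\label{eq:exact}
\frac jM=\frac{\sigma+\eps\sigma'}c+\frac{n\kappa}{Mc},\qquad\left|\frac{n\kappa}{Mc}\right|\le\frac{k+2}c.
\end{equation}
In the first case, $j\ne0$ because $\sigma\ne\sigma'$. In the second, $j=0$ would give $n/M=k/K$ and $\sigma+\sigma'=k(2-k)/K<1$, which is impossible.

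By \eqref{eq:exact} and Lemma \ref{lem:size}, we have $|j|/M\le(4b+k+2)/c\le3/a$. By Lemma \ref{lem:approx}, we have $|\theta_a-\sigma/c|<(a+1)/c$, and similarly for the second triple. Hence
\[
\left|\theta_a+\eps\theta_{a'}-\frac jM\right|\le\frac{a+a'+k+4}c\le\frac{2a'+k+3}c\le\frac{2(k+2)a'}c,
\]
where we used $a'\ge a+1\ge2$.
\end{proof}

\begin{proposition}\label{prop:eleven}
Suppose that a collision at $c$ satisfies \eqref{eq:relation} with a sign $\eps$ and integers $M\ge1$ and $j\ne0$. Then $c\le5000K^8M^{11}$.
\end{proposition}

\begin{proof}
We abbreviate $t=t_a$, $t'=t_{a'}$, $\theta=\theta_a$ and $\theta'=\theta_{a'}$, and we put $r=j/M$ and $\delta=\theta+\eps\theta'-r$. We will use the inequalities
\[
t+1\le\tfrac43Ka,\qquad t+2\le\tfrac53Ka,\qquad t'+1\le\tfrac43Ka',\qquad2(k+2)\le\tfrac43K.
\]
By Lemmas \ref{lem:size} and \ref{lem:approx}, we have $\theta'<\frac1{2a'}$ and $|\delta|\le\frac2{a'}\le1$. Therefore $|r|<2$ and $|\theta-r|<3/a'$. The first inequality of \eqref{eq:relation} and Lemma \ref{lem:liouville} now give
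\begin{equation}\label{eq:aa}
a\le3M,\qquad a'\le3(t+1)M^2\le4KM^2a.
\end{equation}

Next, we evaluate $X^2-tX+1=(X-\theta)(X-\theta^{-1})$ at $X=r-\eps\theta'=\theta-\delta$. This yields
\[
(r^2-tr+1)+\eps(t-2r)\theta'+\theta'^2=\delta(\theta^{-1}-\theta+\delta).
\]
Multiplying by $M^2/\theta'$ and using $1/\theta'=t'-\theta'$, we obtain
\[
n+m\theta'=\frac{M^2\delta(\theta^{-1}-\theta+\delta)}{\theta'},
\]
where $n=(j^2-tjM+M^2)t'+\eps M(tM-2j)$ and $m=j(tM-j)$ are integers. Since $1/\theta'<Ka'$, the second inequality of \eqref{eq:relation} gives
\begin{equation}\label{eq:upper}
|n+m\theta'|\le M^2\cdot\frac{2(k+2)a'}c\cdot(t+1)\cdot Ka'\le\frac{2K^3M^2aa'^2}c.
\end{equation}
Moreover, $|m|=|j|M|t-r|$ with $1\le|j|\le3M/a$ and $a\le t-2<|t-r|<t+2$. Hence
\begin{equation}\label{eq:m}
aM\le|m|\le5KM^2.
\end{equation}
We bound $|n+m\theta'|$ from below in two ways, according to the size of $m\theta'$.

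\textbf{Case 1: $|m|\theta'>\frac12$.} Then $a'<|m|\le5KM^2$. Lemma \ref{lem:liouville} and \eqref{eq:m} give $|n+m\theta'|\ge3/(20K^2M^2a')$. By \eqref{eq:upper} and \eqref{eq:aa},
\[
c\le\tfrac{40}3K^5M^4aa'^3\le5000K^8M^{11}.
\]

\textbf{Case 2: $|m|\theta'\le\frac12$.} No integer is closer to $m\theta'$ than $0$, so $|n+m\theta'|\ge|m|\theta'\ge aM/(Ka')$. By \eqref{eq:upper} and \eqref{eq:aa},
\[
c\le2K^4Ma'^3\le128K^7M^7a^3\le3456K^7M^{10}.
\]
This is smaller than the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
We begin with (1). If $k=2$, then $t_c+2=9c$. The largest divisor of $c$ prime to $p$ is then at most $N$, and Theorem \ref{thm:classical} applies. If $k\ne2$, the integer $M$ of Lemma \ref{lem:relation} is at most $(k+2)^2N$. By Proposition \ref{prop:eleven}, a collision at $c$ would give
\[
c\le5000\cdot3^8(k+2)^{30}N^{11}<2^{25}(k+2)^{30}N^{11}<(k+2)^{60}N^{11}.
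\]

For (2), suppose again that there is a collision at $c$. If $p$ is odd, then $M=N$, and so $c\le5000\cdot3^8N^{11}<10^8N^{11}$. Let $p=2$. If $3c\pm2$ is even, then $c\equiv2\pmod4$, so $\sigma^2+c^2$ is not divisible by $16$. Thus \eqref{eq:sigma} shows that $p^e\le8$ in any case. Hence $c\le3c-2\le8N$, which also contradicts the hypothesis.
\end{proof}

\section{Relationship to Numerical Verifications}\label{sec:numerical}

Each of our criteria bounds a possible counterexample in terms of $N$. As in Button's work, a finite computation therefore gives a statement with no lower bound on $c$. The following is immediate from Theorems \ref{thm:classical} and \ref{thm:trace}.

\begin{corollary}\label{cor:numerical}
Suppose that every Markov number less than $X$ is unique. Then a Markov number $c$ is unique if
\begin{itemize}
\item[(1)] $c=Np^e$ with $N\le X^{2/7}$, or
\item[(2)] one of $3c\pm2$ equals $Np^e$ with $N\le(X/10^8)^{1/11}$.
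\end{itemize}
\end{corollary}

Baragar's range $X=10^{140}$ \cite{Baragar} gives the bounds $10^{40}$ and $10^{12}$ stated in the introduction. Perling \cite[Appendix F]{Perling} extended the computation to $10^{15000}$ and deduced the bound $N\le10^{3750}$ in (1) from Button's argument. For that range, Corollary \ref{cor:numerical} gives $N\le10^{4285}$. Recently, Tan and Zhang \cite{TanZhang} reported a verification up to $10^{500000}$. Granting their computation, one may take $N\le10^{142857}$ in (1) and $N\le10^{45453}$ in (2).

For $k\notin\{0,2\}$, our exponent is much larger than in the classical case. The loss occurs for collisions in which $a$ is as large as $N^2$ and $a'$ is as large as $N^6$, and we have no reason to think that such collisions exist.

\begin{question}
Does Theorem \ref{thm:divisor} hold for every $k$ with the exponent $20$ replaced by $7/2$, and with a constant depending only on $k$?
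\end{question}

\end{document}
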